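\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}

\DeclareMathOperator{\Pf}{Pf}
\newcommand{\F}{\mathcal{F}}

\title{A Faster Multilinear Determinant Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the $n\times n$ determinant has set-multilinear algebraic branching programs with $O(n^2 2^{n/2})$ nodes and set-multilinear circuits of size $O(n^2 2^{n/2})$ over every commutative ring. The best bound known to us, even for syntactically multilinear circuits, was the Laplace expansion with $2^n$ minors. That expansion is optimal for branching programs that read the rows in a fixed order \cite{nisan,il}, and our result shows that its optimality does not survive a variable order. We also reduce the size of multilinear formulas for the determinant from $4^{n-o(n)}$ to $2^{n+o(n)}$. Finally we prove matching lower bounds under a symmetry assumption. Our branching programs and formulas are optimal, up to lower order factors, among all set-multilinear ones that respect the scaling of the two columns of a pair by $t$ and $t^{-1}$. Whether subexponential size is possible without this symmetry remains open.
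\end{abstract}

\section{Introduction}
In 1991 Nisan proved that an algebraic branching program for the noncommutative $n\times n$ determinant needs about $2^n$ nodes \cite{nisan}. With commuting entries polynomial size is enough \cite{mv}. However, the known polynomial size programs multiply entries of the same row, and these products cancel only at the end. A computation that never does this is called set-multilinear. In 2004 Raz showed that multilinear formulas for the determinant have size $n^{\Omega(\log n)}$ \cite{raz}. Later Ikenmeyer and Landsberg determined the size exactly for set-multilinear programs with a fixed order of the rows: it is $2^n-1$ in their normalization, and it is attained by the Laplace expansion \cite{il}. The complexity of the determinant for general set-multilinear computations was posed as a problem in \cite{ar,rb}. We are not aware of an earlier upper bound with a base smaller than $2$.

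In this paper we halve the exponent. We start with $4\times 4$ matrices and then treat general $n$. The idea is to compute bilinear forms in two rows once and to reuse them. The determinant is the Pfaffian of these forms. Since entries of different rows commute, a Pfaffian can be expanded along whichever row is convenient. We split the rows into pairs and always continue with a row whose partner has just been used. Then only $O(n2^{n/2})$ subpfaffians occur. This gives circuits and branching programs of size $O(n^22^{n/2})$ and formulas of size $2^n n^{O(\log n)}$.

We then explain where the saving comes from. Every minor in the Laplace expansion is homogeneous in each column. We show that under this requirement no choice of orders improves the exponent. Our algorithms keep only half of this symmetry, and among the branching programs and formulas that keep this half they have the optimal exponent.

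These results do not determine the unrestricted set-multilinear complexity of the determinant. In particular we neither construct nor exclude circuits of size $2^{o(n)}$.

\subsection{Related Work}
Raz and Yehudayoff proved exponential lower bounds for multilinear circuits of constant depth \cite{ry}. Alon, Kumar and Volk proved an almost quadratic lower bound for syntactically multilinear circuits computing an explicit polynomial, and they point out that no subexponential multilinear circuits are known for the determinant \cite{akv}. Arvind and Raja studied restricted set-multilinear branching programs \cite{ar}. Raja and Bharadwaj related sums of constantly many regular set-multilinear circuits for the determinant to the permanent \cite{rb}.

The work closest to ours is that of Lampert and Moshkovitz \cite{lm}. They write the $4\times4$ determinant as a sum of three products of bilinear forms and so beat the Laplace expansion in partition rank. Algorithm \ref{alg4} below is their identity with a different alternating form. They count only the summands at the top of the expansion, and they do not obtain smaller circuits.

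Both ingredients of our upper bound have been used before. The first is the classical identity $\Pf(XJX^T)=\det(X)\Pf(J)$. The second is to superimpose a fixed pairing on a perfect matching and to follow the resulting alternating cycles. Mahajan, Subramanya and Vinay did this for the Pfaffian, in a way that is not multilinear \cite{msv}. Bj\"orklund \cite{bj} and Cygan and Pilipczuk \cite{cp} used fixed pairs to count the perfect matchings of an $n$-vertex graph in time $2^{n/2}n^{O(1)}$. Our contribution is to combine the two ingredients into a set-multilinear computation of the determinant. Curticapean recently obtained branching programs of size $(2-\varepsilon)^n$ for the permanent by a different method \cite{cu}.

Our lower bounds count the permutations covered by one product, as the monotone lower bounds for the permanent of Jerrum and Snir \cite{js} and of Shamir and Snir \cite{ss} do. Here homogeneity takes the place of monotonicity. Lower bounds for the determinant under other symmetry assumptions were proved by Landsberg and Ressayre \cite{lr}.

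\section{Determinants over a Commutative Ring}
In this section and the next, $R$ is a nonzero commutative ring and $X=(x_{ic})$ is an $n\times n$ matrix of indeterminates. We write $[n]=\{1,\dots,n\}$.

In a \emph{set-multilinear circuit} every gate has a nonempty set of rows. The input $x_{ic}$ has the set $\{i\}$. An addition gate takes a linear combination of two gates with the same set and inherits that set. A multiplication gate takes two gates with disjoint sets and receives their union. The size is the number of gates. Such a circuit is in particular syntactically multilinear. A \emph{formula} is a circuit whose graph is a tree, and its size is the number of leaves.

A \emph{set-multilinear branching program} is an acyclic directed graph with a source and a sink in which every node $v$ has a set of rows $\rho(v)$. The source has the set $\emptyset$ and the sink has the set $[n]$. An edge from $u$ to $v$ is labeled by a linear form in the entries of one row $i\notin\rho(u)$, and $\rho(v)=\rho(u)\cup\{i\}$. The program computes the sum, over all paths from the source to the sink, of the product of the labels. Different paths may read the rows in different orders.

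\subsection{Determinant of $4\times4$ Matrices}
The Laplace expansion computes all minors of the first $k$ rows for $k=2,\dots,n$. It uses
\[
\sum_{k=2}^n k\binom nk=n2^{n-1}-n
\]
multiplications, which is $28$ for $n=4$. The following algorithm avoids minors on three rows.

\begin{algorithm}\label{alg4}
Input: A $4\times4$ matrix $X$.\\
For $1\le i<j\le4$ let
\[
g_{ij}:=x_{i1}x_{j2}-x_{i2}x_{j1}+x_{i3}x_{j4}-x_{i4}x_{j3}.
\]
Output:
\[
\det X=g_{12}g_{34}-g_{13}g_{24}+g_{14}g_{23}.
\]
\end{algorithm}

It is set-multilinear and uses $6\cdot4+3=27$ multiplications. Its correctness is the case $n=4$ of equation \eqref{detpf} below. The three final products split the rows in three different ways, which a program with a fixed order cannot do.

\subsection{General Determinant}
Let $n=2m$ be even. We call the sets $\{2p-1,2p\}$ for $p\in[m]$ \emph{pairs}, and we write $i'$ for the partner of $i$ in its pair. We use this notation for rows and for columns. For rows $i$ and $j$ let
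\begin{equation}\label{gij}
g_{ij}=\sum_{c=1}^{n}(-1)^{c+1}x_{ic}x_{jc'}.
\end{equation}
Then $G=(g_{ij})=XJX^T$, where $J$ is block diagonal with $m$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For a set $I\subseteq[n]$ of even size let $P_I$ be the Pfaffian of the principal submatrix of $G$ on $I$, and let $P_\emptyset=1$.

We need two classical identities, see for instance \cite{kn,st}. Both hold over $\mathbb{Z}$ and hence over $R$. The first is $\Pf(XJX^T)=\det(X)\Pf(J)$. Since $\Pf(J)=1$, it gives
\begin{equation}\label{detpf}
P_{[n]}=\det X.
\end{equation}
The second is the expansion of a Pfaffian along an arbitrary row $i\in I$:
\begin{equation}\label{expand}
P_I=\sum_{j\in I\setminus\{i\}}\sigma(I,i,j)\,g_{ij}\,P_{I\setminus\{i,j\}}.
\end{equation}
If $i$ and $j$ are the $a$-th and the $b$-th smallest elements of $I$, then $\sigma(I,i,j)$ is $(-1)^{a+b+1}$ for $a<b$ and $(-1)^{a+b}$ for $a>b$.

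We now define the sets $I$ that will be needed, together with a \emph{pivot} in each nonempty one.
\begin{itemize}
\item A set is \emph{closed} if it is $[n]$ or a union of pairs with indices in $\{2,\dots,m\}$. The pivot of a nonempty closed set is its smallest element.
\item A set is \emph{open} if it has the form $\{2p\}\cup\{i\}\cup U$. Here $p\in[m-1]$, the row $i$ lies in a pair of index greater than $p$, and $U$ is a possibly empty union of other pairs of index greater than $p$. The pivot is $i$.
\end{itemize}
Let $\F$ be the family of all closed and open sets. An element of a set is \emph{lone} if its partner is not in the set. Closed sets have no lone element and open sets have exactly two. Thus the representation of an open set is unique.

\begin{lemma}\label{family}
If $I\in\F$ has pivot $i$ and $j\in I\setminus\{i\}$, then $I\setminus\{i,j\}\in\F$. Furthermore $|\F|\le m2^m$.
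\end{lemma}
\begin{proof}
\underline{Case 1}: $I$ is closed. Let $p$ be the smallest index of a pair in $I$, so that $i=2p-1$. If $j=2p$, then the remaining set is a union of pairs of index greater than $p$ and is closed. Otherwise $j$ lies in a pair of index greater than $p$. The remaining set then consists of $2p$, $j'$ and complete pairs of index greater than $p$, so it is open.

\underline{Case 2}: $I=\{2p\}\cup\{i\}\cup U$ is open. If $j=2p$, then the remaining set $U$ is closed. If $j\in U$, then the remaining set is $\{2p\}\cup\{j'\}\cup(U\setminus\{j,j'\})$, which is open.

There are $2^{m-1}+1$ closed sets. For the open sets put $u=m-p$. There are $2u$ choices for $i$ and $2^{u-1}$ choices for $U$. Hence
\[
|\F|=2^{m-1}+1+\sum_{u=1}^{m-1}u2^u=(2m-3)2^{m-1}+3\le m2^m. \qedhere
\]
\end{proof}

\begin{algorithm}\label{algn}
Input: An $n\times n$ matrix $X$ with $n$ even.
\begin{enumerate}
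\item Compute $g_{ij}$ for all $i<j$ by \eqref{gij}. These are the values $P_I$ with $|I|=2$, and $g_{ji}=-g_{ij}$.
\item For all $I\in\F$ with $|I|\ge4$, in order of increasing size, compute $P_I$ by \eqref{expand} along the pivot of $I$.
\end{enumerate}
Output: $P_{[n]}$.
\end{algorithm}

\begin{theorem}\label{circuit}
The $n\times n$ determinant over $R$ has a set-multilinear circuit of size $O(n^22^{n/2})$. For $n=2m\ge4$ the number of multiplications is
\[
(2m^2-7m+10)2^{m-1}+4m^3-3m^2+2m-5.
\]
\end{theorem}
\begin{proof}
Let $n$ be even and consider Algorithm \ref{algn}. By Lemma \ref{family} all values required in Step 2 are available, and by \eqref{detpf} the output is $\det X$. The gate for $g_{ij}$ has the row set $\{i,j\}$. By induction the two factors of a summand in \eqref{expand} have the disjoint row sets $\{i,j\}$ and $I\setminus\{i,j\}$, and so all summands have the row set $I$. Thus the circuit is set-multilinear. Its size is $O(n^3+n|\F|)=O(n^22^{n/2})$.

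Next we count the multiplications. Step 1 uses $n\binom n2=4m^3-2m^2$ of them. In Step 2 a set $I$ costs $|I|-1$. The set $[n]$ costs $2m-1$, and the other closed sets cost
\[
\sum_{s=2}^{m-1}\binom{m-1}{s}(2s-1)=(m-2)2^{m-1}-m+2.
\]
The open sets cost
\[
\sum_{u=1}^{m-1}2u\sum_{s=1}^{u-1}\binom{u-1}{s}(2s+1)
=\sum_{u=1}^{m-1}(u^22^u-2u)
=(m^2-4m+6)2^m-6-m(m-1).
\]
The sum of these four numbers is the stated expression.

For odd $n$ we apply the circuit of order $n+1$ to $\left(\begin{smallmatrix}X&0\\0&1\end{smallmatrix}\right)$. A gate whose row set is $\{n+1\}$ becomes a constant and is absorbed into the coefficients of the linear combinations. We delete $n+1$ from all other row sets. The result is again set-multilinear.
\end{proof}

\begin{theorem}\label{abp}
The $n\times n$ determinant over $R$ has a set-multilinear branching program with $O(n^22^{n/2})$ nodes.
\end{theorem}
\begin{proof}
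Let $n$ be even. For every $I\in\F$ we take a node $v_I$ with $\rho(v_I)=[n]\setminus I$. The source is $v_{[n]}$ and the sink is $v_\emptyset$. For a nonempty $I\in\F$ with pivot $i$ we add nodes $v_{I,1},\dots,v_{I,n}$ with row set $\rho(v_I)\cup\{i\}$. For $c\in[n]$ and $j\in I\setminus\{i\}$ we add the edges
\[
v_I\xrightarrow{\;x_{ic}\;}v_{I,c}
\qquad\text{and}\qquad
v_{I,c}\xrightarrow{\;(-1)^{c+1}\sigma(I,i,j)\,x_{jc'}\;}v_{I\setminus\{i,j\}}.
\]
The last node exists by Lemma \ref{family}. By \eqref{gij} the paths of length two from $v_I$ to $v_{I\setminus\{i,j\}}$ sum to $\sigma(I,i,j)g_{ij}$. By \eqref{expand} and induction on $|I|$, the paths from $v_I$ to the sink sum to $P_I$. Hence the program computes $\det X$. It has at most $(n+1)m2^m$ nodes.

For odd $n$ we use the same substitution as in Theorem \ref{circuit}. The edges that read row $n+1$ receive constant labels. Every path contains at most one such edge, and none of them leaves the source. We compose each of them with the edges entering its tail and then delete it. This adds no node and does not change the computed polynomial.
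\end{proof}

Since no product ever contains two entries of the same row, less than full commutativity is needed.

\begin{corollary}
Let $A$ be an $n\times n$ matrix over an arbitrary ring in which any two entries from different rows commute. Then $\sum_\pi \operatorname{sgn}(\pi)\,a_{1\pi(1)}\cdots a_{n\pi(n)}$ can be computed with $O(n^22^{n/2})$ ring operations.
\end{corollary}
\begin{proof}
Map every monomial with at most one variable from each row to the product of the corresponding entries of $A$. The order of the factors is irrelevant. The additive extension of this map is multiplicative on polynomials with disjoint row sets. It therefore respects every gate of the circuit of Theorem \ref{circuit} over $\mathbb{Z}$.
\end{proof}

The following table gives the numbers of multiplications.
\begin{center}
\begin{tabular}{|c|r|r|}
\hline
$n$ & Theorem \ref{circuit} & Laplace expansion\\
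\hline
4 & 27 & 28\\
6 & 110 & 186\\
8 & 323 & 1\,016\\
10 & 830 & 5\,110\\
12 & 2\,043 & 24\,564\\
16 & 12\,363 & 524\,272\\
20 & 75\,395 & 10\,485\,740\\
30 & 5\,829\,170 & 16\,106\,127\,330\\
\hline
\end{tabular}
\end{center}

\section{Multilinear Formulas}
In a formula no intermediate result can be reused. The usual multilinear formula for the determinant applies the Laplace expansion along half of the rows recursively. It has $4^{n-o(n)}$ leaves. The family $\F$ halves this exponent as well.

\begin{theorem}\label{formula}
The $n\times n$ determinant over $R$ has a set-multilinear formula of size $2^n n^{O(\log n)}$.
\end{theorem}
\begin{proof}
As before it suffices to treat $n=2m$. Consider the directed graph on $\F$ which has, for every nonempty $I$ with pivot $i$ and every $j\in I\setminus\{i\}$, an arc from $I$ to $I\setminus\{i,j\}$ with label $\sigma(I,i,j)g_{ij}$. For $K\subsetneq I$ in $\F$ let $Q(I,K)$ be the sum, over all paths from $I$ to $K$, of the product of the labels. By \eqref{detpf} and \eqref{expand} we have $Q([n],\emptyset)=\det X$.

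Let $|I\setminus K|=2\ell$. If $\ell=1$, then $Q(I,K)$ is zero or of the form $\pm g_{ij}$ and needs at most $2n$ leaves. If $\ell\ge2$, then
\begin{equation}\label{split}
Q(I,K)=\sum_L Q(I,L)\,Q(L,K),
\end{equation}
where $L$ runs over the sets in $\F$ with $K\subset L\subset I$ and $|I\setminus L|=2\lceil\ell/2\rceil$. We omit summands that are zero. The two factors have the disjoint row sets $I\setminus L$ and $L\setminus K$, so the recursion \eqref{split} yields a set-multilinear formula.

It remains to count the sets $L$. Such a set is determined by its lone elements and its complete pairs. For the lone elements there are at most $\binom n2+1\le n^2/2$ choices. A pair contained in $K$ is contained in $L$, and a pair not contained in $I$ is not contained in $L$. Every other pair either lies in $I\setminus K$ or contains a lone element of $K$, so there are at most $\ell+2$ of them. Thus \eqref{split} has at most $2n^22^\ell$ summands.

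Let $S(\ell)$ be the largest size of the resulting formulas with $|I\setminus K|\le2\ell$. Then $S(1)\le2n$ and $S(\ell)\le4n^22^\ell S(\lceil\ell/2\rceil)$ for $\ell\ge2$. With $h=\lceil\log_2m\rceil$ we have $\sum_{t<h}\lceil m/2^t\rceil\le2m+h$. Therefore
\[
S(m)\le2n\,(4n^2)^h\,2^{2m+h}=2^n n^{O(\log n)}. \qedhere
\]
\end{proof}

\subsection{Optimality}
Let $n=2m$. We give every variable of column $c$ a weight $w_c$, and we give a monomial the sum of the weights of its variables. A polynomial is \emph{homogeneous} if all its monomials have the same weight. We consider two gradings, where $e_c$ denotes the $c$-th unit vector.
\begin{itemize}
\item In the \emph{column grading} $w_c=e_c\in\mathbb{Z}^n$. It corresponds to scaling all columns independently.
\item In the \emph{paired grading} $w_{2p-1}=e_p$ and $w_{2p}=-e_p$ in $\mathbb{Z}^m$. It corresponds to scaling the two columns of the $p$-th pair by $t_p$ and $t_p^{-1}$.
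\end{itemize}
A formula \emph{respects} a grading if every gate computes a homogeneous polynomial. A branching program respects it if, for every node $v$, the sum over the paths from the source to $v$ is homogeneous.

The Laplace expansions respect the column grading. The constructions of Theorems \ref{abp} and \ref{formula} respect the paired grading, because every summand of \eqref{gij} has weight zero. Indeed, the nodes $v_I$ have weight zero, the node $v_{I,c}$ has weight $w_c$, and all gates of the formula other than the leaves have weight zero.

\begin{lemma}\label{cover}
Let $B_1,\dots,B_t$ be a partition of the rows into sets of sizes $d_1,\dots,d_t$, and let $N=n!/(d_1!\cdots d_t!)$. Fix weights $\mu_1,\dots,\mu_t$. The fraction of the permutations $\pi$ of $[n]$ with
\begin{equation}\label{weights}
\sum_{i\in B_s}w_{\pi(i)}=\mu_s\qquad\text{for }s=1,\dots,t
\end{equation}
is at most $1/N$ for the column grading and at most $1/\sqrt N$ for the paired grading.
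\end{lemma}
\begin{proof}
For a uniformly random $\pi$, the tuple $(\pi(B_1),\dots,\pi(B_t))$ is uniformly distributed over the $N$ ordered partitions of the columns with these sizes. For the column grading at most one of them satisfies \eqref{weights}.

For the paired grading assume that some partition satisfies \eqref{weights}. The weight $\mu_s$ determines the lone elements of $\pi(B_s)$, and hence also the number $q_s$ of its complete pairs. Let $q=q_1+\dots+q_t$. The $q$ pairs that contain no lone element of any part are determined too, and only their distribution among the parts is free. So the number of partitions satisfying \eqref{weights} is at most $M=q!/(q_1!\cdots q_t!)$.

Now keep the lone elements in place. Distribute the odd columns of these $q$ pairs among the parts, with $q_s$ of them in part $s$, and independently do the same for the even columns. This gives $M^2$ different ordered partitions with sizes $d_1,\dots,d_t$. Thus $M^2\le N$, and so $M/N\le1/\sqrt N$.
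\end{proof}

\begin{theorem}\label{lowerabp}
Let $n$ be even. A set-multilinear branching program for $\det X$ has at least $2^n/(n+1)$ nodes if it respects the column grading. It has at least $2^{n/2}/\sqrt{n+1}$ nodes if it respects the paired grading.
\end{theorem}
\begin{proof}
Every path from the source to the sink contains exactly one node $v$ with $|\rho(v)|=n/2$. Hence $\det X=\sum_v f_vh_v$, where $v$ runs over these nodes, $f_v$ is the sum over the paths from the source to $v$, and $h_v$ is the sum over the paths from $v$ to the sink. The polynomial $f_v$ is homogeneous and involves only the rows $\rho(v)$, and $h_v$ involves only the other rows.

For every permutation $\pi$ the monomial $\prod_ix_{i\pi(i)}$ occurs in $\det X$, and hence in some $f_vh_v$. Then $\sum_{i\in\rho(v)}w_{\pi(i)}$ is the weight of $f_v$. This also fixes the corresponding sum over the other rows, because the total is $\sum_cw_c$. We apply Lemma \ref{cover} with $t=2$ and $N=\binom n{n/2}\ge2^n/(n+1)$. All permutations must be covered, so there are at least $N$ nodes $v$ in the first case and at least $\sqrt N$ in the second.
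\end{proof}

\begin{theorem}\label{lowerformula}
Let $n$ be even. A set-multilinear formula for $\det X$ has size at least $4^nn^{-O(\log n)}$ if it respects the column grading. It has size at least $2^nn^{-O(\log n)}$ if it respects the paired grading.
\end{theorem}
\begin{proof}
At every multiplication gate call the child with more rows heavy and the other child light, breaking ties arbitrarily. Call a leaf $z$ heavy if the path from the root to $z$ never enters a light child. For such a leaf let $f_z$ be the product of its variable with the polynomials of all light children of the multiplication gates on this path. By induction over the formula, $\det X$ is a linear combination of the polynomials $f_z$. At an addition gate we combine the two decompositions. At a multiplication gate we multiply the decomposition of the heavy child by the polynomial of the light child.

Fix a heavy leaf $z$. The factors of $f_z$ are homogeneous, and their row sets form a partition $B_1,\dots,B_t$ of $[n]$. We list them from the root downwards, so that $B_t$ is the row of $z$. Let $d_s=|B_s|$ and $r_s=d_s+\dots+d_t$. Then $2d_s\le r_s$ for $s<t$, and the number $N$ of Lemma \ref{cover} is
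\[
N=\prod_{s<t}\binom{r_s}{d_s}.
\]

\underline{Case 1}: $r_s\ge4d_s$. Then $\binom{r_s}{d_s}\ge(r_s/d_s)^{d_s}\ge4^{d_s}$.

\underline{Case 2}: $r_s<4d_s$. Then $\binom{r_s}{d_s}\ge\binom{2d_s}{d_s}\ge4^{d_s}/(n+1)$. Since $r_{s+1}<\frac34r_s$, this case occurs for at most $\log_{4/3}n$ indices $s$.

As $d_1+\dots+d_{t-1}=n-1$, we obtain
\[
N\ge N_0:=4^{n-1}(n+1)^{-\log_{4/3}n}.
\]
If the monomial of a permutation $\pi$ occurs in $f_z$, then \eqref{weights} holds with $\mu_s$ the weight of the $s$-th factor. The monomial of every permutation occurs in some $f_z$. By Lemma \ref{cover} there are at least $N_0$ heavy leaves in the first case and at least $\sqrt{N_0}$ in the second.
\end{proof}

Together with the upper bounds, these two theorems give the following minimal sizes for even $n$, up to factors $n^{O(\log n)}$.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & branching programs & formulas\\
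\hline
column grading & $2^n$ & $4^n$\\
\hline
paired grading & $\mathbf{2^{n/2}}$ & $\mathbf{2^n}$\\
\hline
\end{tabular}
\end{center}

\section{Open Problem}
Let $B(n)$ be the minimal number of nodes of a set-multilinear branching program for the $n\times n$ determinant, with no assumption on homogeneity. Theorem \ref{abp} shows that
\[
\limsup_{n\to\infty}\frac{\log_2B(n)}{n}\le\frac12.
\]
By Theorem \ref{lowerabp} a smaller value would require programs that do not respect the paired grading. We do not know whether such programs can do better, or whether $B(n)=2^{o(n)}$.

\end{document}
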